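\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\TS}{\mathfrak{S}}
\newcommand{\tO}{\tilde O}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\alg}{ALG}

\begin{document}
\title{Fully-Dynamic Coresets with Update Time\\ Independent of the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henzinger and Kale showed how to make any static $\eps$-coreset construction for a linear cost function fully dynamic. Each of their updates runs the static algorithm $O(\log n)$ times with accuracy $\Theta(\eps/\log n)$. We show that accuracy $1/2$ suffices. Under the same assumptions on the static algorithm, we obtain worst-case update time $O(t_0\log^2 n)$ against an adaptive adversary, where $t_0$ is the time for one run with accuracy $1/2$ on five times as many points as that run may return. The accuracy $\eps$ is chosen at query time, and a query makes one static run on a sample of size $\poly(s,1/\eps,\log n)$, where $s$ is the static coreset size. If the static algorithm works by importance sampling, then a query takes time only linear in the coreset size, and the update time is governed by the sum of the sampling scores.

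We prove that these update times are optimal among black-box algorithms, up to polylogarithmic factors. In particular, the static running time per point cannot be attained in general. For metric $k$-median and $k$-means it can be attained: we get $\eps$-coresets with worst-case update time $O((k+\log n)\log n)$ against an adaptive adversary, and with size and query time $\tO(k/\eps^2)$. The previous near-linear update time for such coresets was amortized and came with query time quadratic in $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A coreset replaces a large input by a small weighted subset on which every solution has almost the same cost. Coresets are a standard tool for clustering and regression. When the input changes over time, one wants to obtain a coreset of the current input without reading all of it again.

Consider a problem $P$ with a universe $U$ of points and a set $Q$ of feasible solutions. The input is a set $X\subseteq U$ with weights $w$, and the cost is \emph{linear}: $c(S,X)=\sum_{x\in X}w(x)c(S,x)$ for $S\in Q$, where $c(S,x)\ge0$. In \emph{$k$-median} and \emph{$k$-means}, $(U,d)$ is a metric space, $S$ is a set of at most $k$ centers, and $c(S,x)$ is $d(x,S)$ and $d(x,S)^2$, respectively. A reweighted subset $C$ of $X$ is an \emph{$\eps$-coreset} if $|c(S,C)-c(S,X)|\le\eps\,c(S,X)$ for all $S\in Q$.\footnote{In \cite{HK20}, the error is measured relative to $c(S,C)$. For $\eps\le1/2$, this changes $\eps$ by a factor of at most $2$.}

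A fully-dynamic algorithm supports insertions and deletions of weighted points, and a query that returns a coreset of the current input. Let $n$ be a known upper bound on the number of points present at any time. We say that the algorithm has \emph{error $\lambda$} if, for every $T$, all answers during the first $T$ operations are correct with probability at least $1-T\lambda$. This must hold against an adaptive adversary, who may see all random bits used so far. Our time bounds hold in every execution.

Henzinger and Kale~\cite{HK20} gave a general way to obtain such an algorithm from a static one. They assume a static algorithm $\alg_S$ that, on $m$ integer-weighted points of total weight $W$, \textbf{a)}~runs in time $t(m,\eps,\lambda,W)\ge m$, \textbf{b)}~returns at most $s(\eps,\lambda,W)$ of the points, with integer weights that sum to at most $(1+\delta)W$, and \textbf{c)}~returns an $\eps$-coreset with probability at least $1-\lambda$. The functions $s$ and $t$ do not decrease when $m$, $W$, $1/\eps$, or $1/\lambda$ grows. An update in their algorithm makes $O(\log n)$ runs of $\alg_S$, each on the union of two coresets of accuracy $\Theta(\eps/\log n)$. Our main result removes $\eps$ from the update time, with no further assumption on $\alg_S$.\footnote{The $\tO$ notation hides factors polylogarithmic in $n$, $1/\eps$, $1/\lambda$, and $1+\delta$.}

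\begin{theorem}
\label{thm:main}
Let $s_0=s(1/2,1/8,n)$ and $t_0=t(5s_0,1/2,1/8,n)$. There is a fully-dynamic algorithm for $P$ with error $\lambda$ and worst-case update time
\[
O\bigl(t_0\log n\log(n/\lambda)\bigr).
\]
A query specifies $\eps$ and receives an $\eps$-coreset of at most $s_\eps=s(\eps/3,\lambda/4,W)$ points, where $W=\poly(n)$. The query takes time $O(N)$ plus one run of $\alg_S$ on at most $N=\tO((1+\delta)s_0^2s_\eps/\eps^2)$ points.
\end{theorem}

In the typical case, $s$ grows like $\eps^{-2}$, $t$ is linear in $m$, and $\lambda=1/\poly(n)$. The update time then drops from $O(\eps^{-2}t_0\log^3n)$ to $O(t_0\log^2n)$. The price is a slower query, since the algorithm of \cite{HK20} always has its coreset ready.

That price disappears for the most common kind of static algorithm. A \emph{sampling algorithm} (Definition~\ref{def:sampling}) spends time $\tau$ per point to compute scores that sum to at most $\TS$, and then keeps each point with probability $g(\eps,\lambda)$ times its score. Its coresets have size $O(\TS\,g(\eps,\lambda))$.

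\begin{theorem}
\label{thm:sampling}
Given a sampling algorithm for $P$, there is a fully-dynamic algorithm with error $\lambda$ and worst-case update time $O(\tau\TS\log n\log(n/\lambda))$. A query specifies $\eps$ and receives an $\eps$-coreset. Its size and the query time are
\[
O\bigl(\TS\cdot g(\Theta(\eps/\log n),\Theta(\lambda/\log n))\cdot\log n\bigr).
\]
If $\eps$ is fixed in advance, such a coreset can be kept in memory at all times, for an additional worst-case update time of $O(\eps^{-1}\TS\log n)$.
\end{theorem}

Here the update time of \cite{HK20} is $\tO(\tau\TS g)$, so the entire factor $g$ is saved. For sensitivity sampling~\cite{LS10,FL11}, this factor is about $\eps^{-2}$ times the dimension of the solution space.

The best one could hope for is update time $\tO(\tau)$, the static time per point. We show that no general technique achieves this. The following is an informal version of Theorems~\ref{thm:lb} and~\ref{thm:lbquery}.

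\begin{theorem}
\label{thm:lbinformal}
Consider dynamic algorithms that access $P$ only through the static algorithm. Unless a query may pass $\Omega(n)$ points to the static algorithm, the update times $\tO(t_0)$ and $\tO(\tau\TS)$ are optimal up to polylogarithmic factors, even for amortized time and an oblivious adversary. Moreover, for a general $\alg_S$, update time $\tO(t_0)$ is impossible if the coreset must be ready after every update.
\end{theorem}

For clustering, we use the metric directly and reach the static time per point.

\begin{theorem}
\label{thm:clustering}
For $k$-median and $k$-means, there is a fully-dynamic algorithm with error $\lambda$ and worst-case update time $O((k+\log(1/\lambda))\log n)$. A query specifies $\eps$ and receives an $\eps$-coreset. Its size and the query time are
\[
O\bigl(\eps^{-2}(k\log n+\log(1/\lambda))+J(k+\log(1/\lambda))\log n\bigr),
\]
where $J=1$ for unit weights and $J=O(\log n)$ in general. The centers range over any set $F\subseteq U$ of $\poly(n)$ points that is fixed before the query, such as the current input.
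\end{theorem}

For $\lambda=1/\poly(n)$, the update time is optimal up to logarithmic factors, because any bounded approximation needs $\Omega(nk)$ distance evaluations~\cite{BEF23}. The term $\eps^{-2}k\log n$ in the size matches the static lower bound~\cite{CLSS22}.

\paragraph{Our technique}
We do not compose coresets. Instead, we maintain a partition of the input into $O(\log n)$ \emph{layers}, each of which can be sampled uniformly. Layer $i$ has $O(s_02^i)$ points. Each of them carries an $O((1+\delta)s_0/2^i)$ fraction of the cost of any solution, and this remains true after \emph{any} $2^{i+2}$ deletions. Hence the layer needs to be rebuilt only once in $2^i$ updates, and adaptivity does not help the adversary.

To build the layer, we split the candidate points at random into $\Theta(2^i)$ groups. A point that could become important after few deletions is likely to dominate its group, and even a crude coreset of the group must contain a dominant point. The points that $\alg_S$ rarely returns form the layer, and the rest go on to layer $i-1$.

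A query samples from the layers. For a general problem, we are given no bound on the size or dimension of $Q$. We therefore take a union bound over the possible \emph{outputs} of $\alg_S$, with one witnessing solution for each wrong output.

\paragraph{Comparison to prior work}
To our knowledge, the bound of \cite{HK20} was the best known for general linear cost functions. For $k$-median and $k$-means it gives update time $\tO(k^2/\eps^2)$. Dupr\'e la Tour, Henzinger, and Saulpic~\cite{DHS24} improved the dependence on $k$ to amortized $\tO(k)$, with query time $\tO(k^2)$ in general metrics. Theorem~\ref{thm:clustering} is worst-case, and both times are near-linear in $k$. Running its query after every update keeps a coreset in memory in worst-case time $\tO(k/\eps^2)$. Worst-case update time $\tO(k)$ against an adaptive adversary was recently obtained for bicriteria solutions by Grilnberger and Skarlatos~\cite{GS26} and for constant-factor solutions by Fan~\cite{Fan26}. Their guarantees lose a constant factor, whereas a coreset preserves the cost of every solution up to $1\pm\eps$.

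Several ingredients come from earlier work. Layers for clustering are due to Mettu and Plaxton~\cite{MP04}. They were made dynamic in \cite{BCLP23} and worst-case in \cite{GS26}. Lemma~\ref{lem:layers} is a problem-independent version of this scheme that uses background rebuilding~\cite{Ove83}. Finding important points in random subsamples goes back to fault-tolerant spanners~\cite{DK11} and matrix approximation~\cite{CLM15}. Lemma~\ref{lem:heavy} is closest to its use for static outlier-robust coresets by In, Li, Woodruff, and Wu~\cite{ILWW25}. The union bound over outputs is a sample-compression argument in the style of \cite{LW86}. Sampling inside clusters follows Chen~\cite{Che09}; see also \cite{CSS21}. Chain length, which appears in our lower bound, was linked to weighted sparsification by Brakensiek and Guruswami~\cite{BG25}.

\paragraph{What remains open}
We do not know whether the run of $\alg_S$ in a query of Theorem~\ref{thm:main} can be limited to $\tO(s_\eps)$ points, or whether the last additive term in Theorem~\ref{thm:sampling} is needed. The logarithmic factors are not tight. In particular, if $s$ and $t$ depend on neither $\eps$ nor $\lambda$, the algorithm of \cite{HK20} is faster by a logarithmic factor.

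\subsection{Further Related Work}
The tree in \cite{HK20} is a fully-dynamic counterpart of merge-and-reduce~\cite{HM04}. It has been applied to problems with outliers~\cite{WGD21} and evaluated experimentally~\cite{HSS24}. In Euclidean space, \cite{DHS24} obtain update times near-linear in the dimension, which we do not improve. Static coresets that tolerate the corruption of some of their own points are studied in \cite{PSS26}.

\section{Preliminaries}
Each insertion creates a new \emph{item}, which is a point together with its weight. A deleted item never returns, although its point may. We write $X$ for the current set of items, $f_x(S)=w(x)c(S,x)$ for an item $x$, and $f_Y(S)=c(S,Y)$ for a weighted set $Y$. An inequality between such functions is meant for all $S\in Q$. We assume $0<\eps,\lambda\le1/2$.

\paragraph{The computational model}
Weights are positive integers bounded by $w_{\max}=\poly(n)$. For $\eps\ge1/\poly(n)$, the rational weights allowed in \cite{HK20} reduce to this case by scaling and rounding once, at insertion. \emph{Weight class $j$} consists of the items with weight in $[2^j,2^{j+1})$, and $J=O(\log n)$ is the number of classes. Arithmetic operations, distance evaluations, and draws from uniform and geometric distributions take unit time. A point may still be used in computations after its deletion. The input is initially empty.

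\medskip
To \emph{sample $Y$ with probabilities $p$}, where $0<p(x)\le1$, is to keep each $x\in Y$ independently with probability $p(x)$ and give it weight $w(x)/p(x)$. If $Y$ is an array and $p$ is constant, geometric skips do this in time proportional to one plus the number of selected entries. We use the Chernoff bound in the following form: if $a$ is at least six times the expected number of selected entries, then $a$ or more are selected with probability at most $2^{-a}$.

\begin{lemma}
\label{lem:bernstein}
Let $A$ be a sample of $Y$ with probabilities $p$, and suppose that $f_x/p(x)\le f_Y/g$ whenever $p(x)<1$. For each fixed $S\in Q$ and $0<\eta\le1$,
\[
\Pr\bigl[\,|f_A(S)-f_Y(S)|>\eta f_Y(S)\,\bigr]\le2e^{-\eta^2g/3}.
\]
\end{lemma}
\begin{proof}
The difference is a sum of independent centered terms, each of absolute value at most $f_Y(S)/g$. Its variance is at most $\sum_{x:p(x)<1}f_x(S)^2/p(x)\le f_Y(S)^2/g$. Apply Bernstein's inequality.
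\end{proof}

\begin{definition}
\label{def:sampling}
A \emph{sampling algorithm} has a parameter $\tau\ge1$, an integer parameter $\TS\ge1$, and a function $g(\eta,\mu)\ge\log_2(1/\mu)$. On a set $Y$ of at most $n$ items, it runs in time $\tau\max\{|Y|,\TS\}$ and returns scores $\sigma(x)\ge0$ that sum to at most $\TS$. With probability at least $1-\lambda/8$, the scores are \emph{good}, which means that
\begin{itemize}
\item[(i)] $f_x\le\sigma(x)f_Y$ for all $x\in Y$, and
\item[(ii)] for all $\eta,\mu\in(0,1/2]$, sampling $Y$ with any probabilities $p(x)\ge\min\{1,g(\eta,\mu)\sigma(x)\}$ gives an $\eta$-coreset of $Y$ with probability at least $1-\mu$.
\end{itemize}
\end{definition}

If $Q$ is finite, then (i) implies (ii) with $g=3\eta^{-2}\ln(2|Q|/\mu)$, by Lemma~\ref{lem:bernstein}. Leverage scores in $\mathbb R^d$ are another example, with $\TS=d$ and $g=O(\eta^{-2}\log(d/\mu))$~\cite{CLM15}.

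\section{A Dynamic Coreset}
All three algorithms use the same data structure, each with its own static subroutine. A \emph{peeling routine} with parameters $\beta\ge\gamma\ge1$ takes an integer $r\ge1$ and a set $Y$ of at most $\min\{n,(2\gamma+1)r\}$ items. In time $\beta r$, it splits $Y$ into a \emph{layer} $R$ and a \emph{remainder} $Z$ with $|Z|\le\gamma r$. Put
\[
\ell=\lceil\log_2n\rceil,\qquad L=\ell+1,\qquad r_i=2^{i+2}.
\]

\begin{lemma}
\label{lem:layers}
Given a peeling routine, there is a data structure with worst-case update time $O(\beta\log n)$ that starts at most $2T$ calls to the routine during the first $T$ updates. At all times, it holds a set $E\subseteq X$ of size $O(\gamma)$ and, for each $i\in\{0,\ldots,\ell\}$, an array with the layer $R_i$ of a finished call on some input $(r_i,Y_i)$, such that
\begin{itemize}
\item[(a)] $X$ is the disjoint union of $E$ and the sets $R_i\cap X$, and
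\item[(b)] $|Y_i\setminus X|\le\frac34r_i$.
\end{itemize}
The input of each call is determined before its random bits are drawn.
\end{lemma}

The proof is in Section~\ref{sec:structure}. For each peeling routine, we will define when a call is \emph{valid}. Validity depends only on the input and random bits of the call, and for every input it holds with probability at least $1-\lambda/4$. Whatever the adversary does, all calls started during the first $T$ operations are therefore valid with probability at least $1-T\lambda/2$. To prove error $\lambda$, it remains to show that a query on valid layers, using fresh random bits, fails with probability at most $\lambda/2$.

We first show how to find the items that a few deletions could make important. An \emph{$(h,K)$-filter} takes a set $G$ of at most $5h$ items and returns at most $h$ of them. Each $x\in G$ that satisfies $f_x(S)>Kf_{G\setminus\{x\}}(S)$ for some $S$ must be returned with probability at least $7/8$.

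\begin{lemma}
\label{lem:heavy}
Suppose that an $(h,K)$-filter runs in time $t_F\ge h$. Given $r\ge1$ and a set $Y$ of at most $\min\{n,80hr\}$ items, we can compute in time $O(rt_F\log(n/\lambda))$ a set $H\subseteq Y$ with $|H|\le32hr$ such that, with probability at least $1-\lambda/8$,
\begin{equation}
\label{eq:light}
f_x\le\frac Kr\,f_{Y\setminus D}\qquad\text{for all $x\in Y\setminus H$ and all $D\subseteq Y$ with $|D|\le r$.}
\end{equation}
\end{lemma}
\begin{proof}
Perform $\rho=\lceil8\ln(8n/\lambda)\rceil$ independent rounds. In each round, split $Y$ uniformly at random into $b=16r$ groups whose sizes differ by at most one. Each group has at most $5h$ items; run the filter on it. Let $H$ consist of the items that are returned in at least half of the rounds. A round returns at most $bh$ items, so $|H|\le2bh=32hr$. The running time is as claimed.

Fix $x\in Y$ for which there are $S$ and $D$ with $|D|\le r$ and $f_x(S)>(K/r)f_{Y\setminus D}(S)$, and fix one such pair $(S,D)$. Let $G$ be the group of $x$ in some round. Since $\lceil|Y|/b\rceil-1\le(|Y|-1)/b$, each other item lies in $G$ with probability at most $1/b$. Hence $G\setminus\{x\}$ meets $D$ with probability at most $1/16$. By Markov's inequality, $f_{G\setminus(D\cup\{x\})}(S)$ exceeds $f_{Y\setminus D}(S)/r$ with probability at most $1/16$. If neither event occurs, then
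\[
Kf_{G\setminus\{x\}}(S)\le\frac Krf_{Y\setminus D}(S)<f_x(S).
\]
So $x$ is returned in each round with probability at least $(7/8)^2>3/4$. By Hoeffding's inequality, $x\notin H$ with probability at most $e^{-\rho/8}\le\lambda/(8n)$. A union bound over $x$ finishes the proof.
\end{proof}

Note that \eqref{eq:light} also covers items $x\in D$.

\subsection{Arbitrary Static Algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep one copy of the structure of Lemma~\ref{lem:layers} for each weight class. An update touches only one copy.

\paragraph{Updates}
Given a set $G$ of at most $5s_0$ items from one class, run $\alg_S$ on their points with unit weights, accuracy $1/2$, and failure probability $1/8$. Return the items in its output. Suppose that the run succeeds and omits $x$. The output has total weight at most $5(1+\delta)s_0$, and its cost is at least half the cost of the input. Therefore
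\[
c(S,x)\le10(1+\delta)s_0\sum_{y\in G\setminus\{x\}}c(S,y)\qquad\text{for all }S.
\]
Weights within a class differ by a factor of less than $2$, so $f_x\le Kf_{G\setminus\{x\}}$ for $K=20(1+\delta)s_0$. We thus have an $(s_0,K)$-filter that runs in time $O(t_0)$.

The peeling routine applies Lemma~\ref{lem:heavy} and returns $Z=H$. We take $\gamma=32s_0$, so that $(2\gamma+1)r\le80s_0r$ as required, and we get $\beta=O(t_0\log(n/\lambda))$. This gives the update time. A call is valid if \eqref{eq:light} holds. Taking $D=Y_i\setminus X$, we see that valid layers satisfy
\begin{equation}
\label{eq:sens}
f_x\le(K/r_i)f_X\qquad\text{for all }x\in R_i.
\end{equation}

\paragraph{Queries}
Let $W=8n^2w_{\max}$ and $M=(1+n(1+\delta)W)^{s_\eps}$. Let $g$ be the least number with $g\ge27\eps^{-2}\ln(16M/\lambda)$ such that $Kg$ is a power of two. In each class, sample every array $R_i$ with probability $p_i=\min\{1,Kg/r_i\}$, discard the deleted items, and add $E$. Let $A$ be the union over all classes. Each $1/p_i$ is an integer and is at most $r_\ell\le8n$. So $A$ has integer weights that sum to at most $W$. Return the output of $\alg_S$ on $A$ with accuracy $\eps/3$ and failure probability $\lambda/4$.

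The expected number of selected entries is at most $80s_0KgJL$. We abort if six times this number is reached, which has probability at most $2^{-g}\le\lambda/8$. Thus $|A|$ and the time to build $A$ are $O(s_0KgJL)=\tO((1+\delta)s_0^2s_\eps/\eps^2)$.

\paragraph{Correctness}
Call a subset of $X$ with at most $s_\eps$ points and positive integer weights of at most $(1+\delta)W$ a \emph{candidate}. There are at most $M$ candidates, and the output is one of them. For each candidate $C$ that is not an $\eps$-coreset of $X$, fix a solution $S_C$ with $|f_C(S_C)-f_X(S_C)|>\eps f_X(S_C)$. These solutions do not depend on $A$.

By Lemma~\ref{lem:layers}(a) and \eqref{eq:sens}, $A$ is a sample of $X$ to which Lemma~\ref{lem:bernstein} applies. So, except with probability $2Me^{-\eps^2g/27}\le\lambda/8$, we have $f_A(S_C)\in(1\pm\eps/3)f_X(S_C)$ for all these solutions at once. Except with probability $\lambda/4$, the output $C$ is an $(\eps/3)$-coreset of $A$. Suppose that both events hold. If $C$ were not an $\eps$-coreset of $X$, we would get
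\[
f_C(S_C)\in(1\pm\eps/3)^2f_X(S_C)\subseteq(1\pm\eps)f_X(S_C),
\]
contrary to the choice of $S_C$. The three failure probabilities sum to at most $\lambda/2$.
\end{proof}

\subsection{Sampling Algorithms}
\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We use a single copy of the structure, without weight classes.

\paragraph{Updates}
Returning the items with score greater than $1/2$ is an $(h,1)$-filter with $h=2\TS$, by property~(i). The peeling routine computes $H$ by Lemma~\ref{lem:heavy}, computes scores $\sigma$ for the set $V=Y\setminus H$, and returns
\[
R=\{x\in V:\sigma(x)\le1/r\},\qquad Z=Y\setminus R.
\]
Then $|Z|\le32hr+\TS r$, so we may take $\gamma=33h$, and again $(2\gamma+1)r\le80hr$. We get $\beta=O(\tau\TS\log(n/\lambda))$, which gives the update time. A call is valid if \eqref{eq:light} holds and the scores for $V$ are good.

Write $V_i$ for the set $V$ of layer $i$. Let $X'$ be any set of items with $|Y_i\setminus X'|\le r_i$. If the layer is valid, then
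\begin{equation}
\label{eq:two}
f_x\le f_{X'}/r_i\ \text{ for all }x\in V_i,\qquad\text{and hence}\qquad f_{V_i}=f_{V_i\cap X'}+f_{V_i\setminus X'}\le2f_{X'}.
\end{equation}

\paragraph{Queries}
Let $\eta=\eps/(4L)$, $\mu=\lambda/(4L)$, and $g=g(\eta,\mu)$. Sample each $R_i$ with probability $p_i=\min\{1,g/r_i\}$ and discard the deleted items to get $A_i$. Return the union of $E$ and the sets $A_i$. Since $|R_i|p_i\le160\TS g$, we abort if some layer yields $960\TS g$ entries. This has probability at most $L2^{-g}\le L\mu$, and it bounds the size and time by $O(\TS gL)$.

Apply property~(ii) to $V_i$, with probability $p_i$ on $R_i\cap X$ and probability $1$ on the rest of $V_i$. The items with probability $1$ cause no error. So, except with probability $\mu$,
\begin{equation}
\label{eq:layererr}
|f_{A_i}-f_{R_i\cap X}|\le\eta f_{V_i}.
\end{equation}
By \eqref{eq:two} with $X'=X$, the errors of all layers sum to at most $2\eta Lf_X=\eps f_X/2$. The query fails with probability at most $2L\mu=\lambda/2$.

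\paragraph{Keeping the coreset in memory}
Let $\pi=\lfloor\eps g/8\rfloor$. If $\pi=0$, then $g<8/\eps$, and we can afford a query after every update. Otherwise, let $X_u$ denote the input after $u$ updates. At each multiple $a$ of $\pi$, we retain the current layers and start a query for $X_a$, with result $C_a$. We spread its work over the next $\pi$ updates, at a cost of $O(\TS gL/\pi)=O(\TS L/\eps)$ each. Updates after time $a$ are queued and then applied to $C_a$: a deleted item is removed, and a new item is added with its own weight. A constant number of extra steps per update empties the queue by time $a+\pi$. For $a+\pi\le u<a+2\pi$, the output is the list
\[
(C_a\cap X_u)\cup(X_u\setminus X_a).
\]
Before time $\pi$, the output is the input itself.

At time $u$, only layers with $p_i<1$ cause error. For these, $r_i>g\ge8\pi$, so $|Y_i\setminus X_u|\le\frac34r_i+2\pi\le r_i$. Thus \eqref{eq:two} holds with $X'=X_u$, and the errors \eqref{eq:layererr} made for $X_a$ sum to at most $\eps f_{X_u}/2$. The later deletion of an item $x$ of such a layer changes the error by at most $f_x/p_i\le f_{X_u}/g$. There are fewer than $2\pi$ such deletions, so the total error is at most $(\eps/2+\eps/4)f_{X_u}$, however they are chosen.
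\end{proof}

\subsection{\texorpdfstring{$k$-Median and $k$-Means}{k-Median and k-Means}}
The metric gives a peeling routine with constant $\gamma$, which saves a factor of about $k$.

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Let $z=1$ for $k$-median and $z=2$ for $k$-means. We keep one copy of the structure per weight class, with $\gamma=4$, so that $|Y|\le9r$ in each call.

\paragraph{Updates}
If $|Y|\le4r$, the peeling routine returns $Z=Y$. Otherwise it draws $\kappa=\lceil4.5(k+\ln(4/\lambda))\rceil$ \emph{pivots} independently and uniformly from $Y$. The remainder $Z$ consists of the $4r$ items farthest from the pivots, found by linear-time selection. The layer $R=Y\setminus Z$ is split into \emph{clusters} by nearest pivot. Its \emph{radius} $\nu$ is the largest distance from an item of $R$ to its pivot. We have $\beta=O(\kappa)$. We also store the surviving items of each cluster in an array, together with their total weight. This costs $O(\log n)$ per update (Section~\ref{sec:structure}), so the update time is $O(\kappa\log n)$.

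A call is valid if $R=\emptyset$ or if, for every set $S\subseteq U$ of at most $k$ centers, more than $2r$ items of $Y$ have $d(x,S)\ge\nu/2$.

\begin{claim}
A call is valid with probability at least $1-\lambda/4$.
\end{claim}
\begin{proof}
Assume $|Y|>4r$. Let $\nu^*$ be the least number such that $k$ disjoint subsets of $Y$ of diameter at most $\nu^*$ cover all but at most $2r$ items. Fix such subsets. Any union of them with more than $2r$ items contains no pivot with probability at most $(7/9)^\kappa$. So, except with probability $2^ke^{-2\kappa/9}\le\lambda/4$, the subsets without a pivot have at most $2r$ items in total. In that case, all but at most $4r$ items are within distance $\nu^*$ of a pivot, and $\nu\le\nu^*$.

If $\nu=0$, the call is valid. Otherwise, suppose that at most $2r$ items have $d(x,S)\ge\nu/2$. Grouping the others by their nearest center gives $k$ sets of diameter less than $\nu\le\nu^*$, which contradicts the choice of $\nu^*$.
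\end{proof}

For a cluster $B$ of a current layer, let $W_B$ be the weight of its surviving items and let $\nu_B$ be the radius of its layer. We ignore clusters with $W_B=0$. Let $\Phi=\sum_BW_B\nu_B^z$, where the sum runs over all classes and layers.

\begin{claim}
\label{clm:phi}
If all layers are valid, then $\Phi\le144f_X(S)$ for every solution $S$.
\end{claim}
\begin{proof}
Consider the class with weights in $[\omega,2\omega)$. Let $d_1\ge d_2\ge\cdots$ be the distances from its current items to $S$. Sums over $i$ below run over its nonempty layers. Validity and Lemma~\ref{lem:layers}(b) give $d_{r_i}\ge\nu_i/2$. The index ranges $(r_i/2,r_i]$ are disjoint, so $\sum_i(r_i/2)(\nu_i/2)^z\le\sum_jd_j^z$. The class therefore contributes at most
\[
\sum_i9r_i\cdot2\omega\cdot\nu_i^z\le144\,\omega\sum_jd_j^z
\]
to $\Phi$, and it contributes at least $\omega\sum_jd_j^z$ to $f_X(S)$.
\end{proof}

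\paragraph{Queries}
Let $N$ be a sufficiently large constant times $\eps^{-2}(k\log|F|+\log(1/\lambda))$. From each cluster $B$, draw $N_B=\max\{1,\lceil NW_B\nu_B^z/\Phi\rceil\}$ surviving items independently, with probability proportional to weight; take $N_B=1$ if $\Phi=0$. Give each draw weight $W_B/N_B$. Add the sets $E$, and call the result $C$.

There are at most $N'=N+\kappa JL$ draws, which gives the size bound. A draw is made by rejection sampling, and each trial succeeds with probability at least $1/2$. We abort after $8N'$ trials in total, which has probability at most $e^{-2N'}\le\lambda/4$. So the query time is $O(N')$.

Fix $S$. Then $f_C(S)$ is a sum of independent terms and has mean $f_X(S)$. Let $\Psi$ be the sum of the squared lengths of the ranges of these terms. Let $\Delta_B$ be the least distance from a surviving item of $B$ to $S$, so that all such distances lie in $[\Delta_B,\Delta_B+2\nu_B]$. Using $W_B\nu_B^z/N_B\le\Phi/N$, we get
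\begin{align*}
z=1:\quad&\Psi\le\sum_B\frac{4W_B^2\nu_B^2}{N_B}\le\frac{4\Phi^2}N,\\
z=2:\quad&\Psi\le\sum_B\frac{16W_B^2\nu_B^2(\Delta_B+\nu_B)^2}{N_B}\le\frac{32\Phi}N\sum_BW_B(\Delta_B^2+\nu_B^2)\le\frac{32\Phi\,(f_X(S)+\Phi)}N.
\end{align*}
By Claim~\ref{clm:phi}, $\Psi=O(f_X(S)^2/N)$. By Hoeffding's inequality, the error exceeds $\eps f_X(S)$ with probability at most $2e^{-\Omega(\eps^2N)}$. There are at most $|F|^k$ solutions, so the error is too large for one of them with probability at most $\lambda/4$.
\end{proof}

\subsection{The Layer Structure}
\label{sec:structure}
\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Let $X_u$ be the input after $u$ updates, with $X_u=\emptyset$ for $u\le0$. Let $I(a,b]$ be the set of items inserted by updates $a+1,\ldots,b$. We log the recent updates, and each item records its insertion and deletion times. So membership in any $X_u$ can be tested in constant time. A balanced search tree maps points to their current items.

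For each level $i\in\{0,\ldots,\ell\}$ and each multiple $a$ of $2^i$, there is a \emph{job} $(i,a)$. It builds a set $Y\subseteq X_a$ and calls the peeling routine on $(r_i,Y)$. Its work is spread evenly over updates $a+1,\ldots,a+2^i$. Jobs with $a\le0$ have empty input and output and need no work. At most $\sum_iT/2^i\le2T$ other jobs start during the first $T$ updates.

At level $\ell$, we take $Y=X_a$, which is computed from the input of the previous job at this level and the log. At level $i<\ell$, the \emph{parent} of job $(i,a)$ is the last job $(i+1,a')$ that is finished by time $a$. Thus $a-a'$ is $2\cdot2^i$ or $3\cdot2^i$. With $Z'$ the remainder of the parent, we take
\[
Y=\bigl(Z'\cup I(a',a]\bigr)\cap X_a.
\]
Then $|Y|\le\gamma r_{i+1}+3\cdot2^i\le(2\gamma+1)r_i$, and at level $\ell$ we have $|Y|\le n\le r_\ell$. A job at level $i$ takes time $O(\beta2^i)$, so each level costs $O(\beta)$ per update.

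At time $u$, let $a_0=u-1$, and let $(i+1,a_{i+1})$ be the parent of $(i,a_i)$. These jobs are finished, and they supply the sets $Y_i$, $R_i$, and $Z_i$. Put $E=(Z_0\cup I(u-1,u])\cap X_u$. Property~(b) follows from $Y_i\subseteq X_{a_i}$ and
\[
u-a_i\le1+3(2^i-1)\le\tfrac34r_i.
\]
For (a), we show by downward induction that $X_{a_i}$ is the disjoint union of $Y_i$ and the sets $R_j\cap X_{a_i}$ with $j>i$. This is clear for $i=\ell$. For $i<\ell$, an item of $X_{a_i}$ lies either in $I(a_{i+1},a_i]$ or in $X_{a_{i+1}}$. In the first case, it lies in $Y_i$ and in no $R_j$ with $j>i$. In the second case, it lies in exactly one of $Z_{i+1},R_{i+1},\ldots,R_\ell$, and it lies in $Y_i$ exactly when it lies in $Z_{i+1}$. The same step from time $a_0$ to time $u$ gives (a).
\end{proof}

Job $(i,a)$ is not used after time $a+r_i$, so $O(1)$ jobs per level are stored, and our algorithms store $\tO(n)$ items. Linear space is necessary against an adaptive adversary~\cite{HK20}.

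For Theorem~\ref{thm:clustering}, each item also records its cluster and array position in each of the $O(\log n)$ stored jobs of its class. A finished job handles a deletion in constant time, by moving the last entry of the array into the gap and adjusting the total weight. A running job queues deletions and handles them after peeling. At most one arrives per update, so a constant number of extra steps per update lets the job finish on time.

\section{Lower Bounds}
A \emph{black-box} algorithm for a family of problems knows the family, but it learns about the actual problem only by calling its static algorithm. It may do so on any weighted subset of $U$, and all other computation is free. The algorithms of \cite{HK20} and of Theorems~\ref{thm:main} and~\ref{thm:sampling} are of this kind. The bounds below concern such general techniques and do not apply to algorithms that exploit a particular problem.

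\subsection{A Lower Bound on the Update Time}
\begin{theorem}
\label{thm:lb}
Let $n$ be sufficiently large, and let $h$ be a divisor of $n$ with $2\le h\le n^{1/4}$. There is a family of problems on $n$ points, each having a sampling algorithm with $\TS=\Theta(h\log n)$ and a static algorithm $\alg_S$ with $s_0=\Theta(h\log^2n)$ and $\delta=1$, such that the following holds.

Suppose that a black-box algorithm answers each query, with probability at least $2/3$, by a $(1/2)$-coreset of at most $n/16$ points. Then on some problem and some fixed sequence of at most $3n$ updates and $h$ queries, the inputs of its calls have expected total size at least $nh/40$. Calls to $\alg_S$ on at most $s_0$ points are not counted.
\end{theorem}

If each query passes at most $n/80$ points to the static algorithm, then the updates account for half of this total. With the sampling algorithm, charged at $\tau$ per point, the amortized update time is then $\Omega(\tau h)=\Omega(\tau\TS/\log n)$. With $\alg_S$, charge $t(m)$ for a call on $m$ points, where $t(m)/m$ is nondecreasing. The amortized update time is then $\Omega(h\,t(s_0)/s_0)=\Omega(t(s_0)/\log^2n)$. This is $\Omega(t_0/\log^2n)$ whenever $t(5m)=O(t(m))$.

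\begin{proof}
Let $U=\{1,\ldots,n\}$ and $Q=\{1,\ldots,M\}$ with $M=n^3$. Choose $B_1,\ldots,B_M$ independently and uniformly among the subsets of $U$ of size $n/h$. Let $c(q,x)=1$ if $x\in B_q$, and $c(q,x)=0$ otherwise. On a weighted set $Y$, the \emph{oracle} returns for each $x\in Y$ the score
\[
\sigma(x)=\max_{q\,:\,x\in B_q}\frac{w(x)}{w(B_q\cap Y)},
\]
where an empty maximum is $0$. Let $\TS=\lceil10h\ln n\rceil+1$. The family consists of the problems in which the scores sum to at most $\TS$ for every weighted set $Y$.

\begin{claim}
\label{clm:chain}
The random problem belongs to the family with probability at least $1-1/n$.
\end{claim}
\begin{proof}
A \emph{chain} is a sequence $(y_1,q_1),\ldots,(y_m,q_m)$ with $y_j\in B_{q_j}$ and $y_i\notin B_{q_j}$ for all $i<j$. Its points are distinct, and so are its indices. A random set avoids $j$ given points with probability at most $e^{-j/h}$. So a chain of length $\TS$ exists with probability at most
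\[
(nM)^{\TS}e^{-\TS(\TS-1)/(2h)}\le n^{4\TS}n^{-5\TS}\le1/n.
\]
Suppose that there is none, and fix $Y$. Give each $x\in Y$ an independent exponential clock with rate $w(x)$. Call $x$ a \emph{leader} if it has the earliest clock in some set $B_q\cap Y$. This has probability at least $\sigma(x)$. The leaders, ordered by their clocks, form a chain, so there are always fewer than $\TS$ of them. Taking expectations proves the claim.
\end{proof}

By Lemma~\ref{lem:bernstein}, the oracle is a sampling algorithm for every problem in the family. We build $\alg_S$ from it as follows. Let the accuracy be $\eta\le1/2$ and the failure probability be $\mu\le1/8$; larger values are lowered to these. Put $g=3\eta^{-2}\ln(8M/\mu)$ and $s=\lceil12g(\TS+1)\rceil$. An input of at most $s$ points is returned unchanged. A larger input, of total weight $W$, is sampled with the probabilities $\min\{1,g(\sigma(x)+w(x)/W)\}$, rounded up to powers of $1/2$ so that the weights stay integral. A sample with more than $s$ points or with weight above $2W$ is replaced by the empty set. Lemma~\ref{lem:bernstein}, applied to the $M$ solutions and to the total weight, bounds the failure probability by $2(M+1)e^{-\eta^2g/3}+2^{-s}\le\mu$.

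A counted call to $\alg_S$ can be simulated by at most one oracle call on the same input, and an uncounted call needs none. So it suffices to bound the \emph{volume}, that is, the total size of the inputs to the oracle.

The sequence first inserts all of $U$ with unit weights. Then come phases $j=1,\ldots,h$. In phase $j$, we choose $x_j\in B_j$ uniformly, delete the points of $A_j=B_j\setminus\{x_j\}$ in increasing order, query, and reinsert them in the same order. At the query, $x_j$ is the only point with positive cost for solution $j$, so a correct answer contains it. Let $v_{<j}$ be the volume before phase $j$, and let $v_j$ be the volume during it.

\begin{claim}
\label{clm:phase}
Let $\mathcal E_j$ be the event that $v_{<j}\le nh$, $v_j\le n/16$, and the $j$th answer has at most $n/16$ points and contains $x_j$. Then $\Pr[\mathcal E_j]\le0.26$.
\end{claim}
\begin{proof}
Fix the random bits of the algorithm. We do not condition on membership in the family. Call an index $q\ge j$ \emph{exposed} if omitting $B_q$ from the maximum would change some score returned before phase $j$. A score exposes at most one index, its unique maximizer, so at most $v_{<j}$ indices are exposed. Permuting $B_j,\ldots,B_M$ does not change the run before phase $j$. By symmetry,
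\[
\Pr[\,v_{<j}\le nh\text{ and $j$ is exposed}\,]\le\frac{nh}{M-j+1}\le0.01.
\]

Now consider a \emph{shadow run} with the same updates. Its oracle omits $B_j$ before phase $j$ and uses $A_j$ in place of $B_j$ during phase $j$. Stop this run when it answers the $j$th query, or just before its volume in phase $j$ would exceed $n/16$. Let $U'$ consist of the points that it passes to the oracle in phase $j$, together with its answer if that has at most $n/16$ points. Then $|U'|\le n/8$. The set $U'$ is determined by $A_j$, the sets $B_q$ with $q\ne j$, and $x_1,\ldots,x_{j-1}$. Given these, $x_j$ is uniform on $U\setminus A_j$, which has at least $n/2$ points. Hence $\Pr[x_j\in U']\le1/4$.

Suppose that $\mathcal E_j$ holds and $j$ is not exposed. Then the two runs agree before phase $j$. They continue to agree until a call contains $x_j$, because $B_j$ and $A_j$ give the same scores on all other inputs. So the shadow run either makes a call that contains $x_j$ or gives the same answer as the real run. In both cases, $x_j\in U'$.
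\end{proof}

By Claim~\ref{clm:chain}, with probability at least $0.99\cdot2/3=0.66$, the problem is in the family and the $j$th answer is correct and has at most $n/16$ points. Call phase $j$ \emph{expensive} if $v_{<j}>nh$ or $v_j>n/16$. By Claim~\ref{clm:phase}, with probability at least $0.4$, the problem is in the family and phase $j$ is expensive. The total volume is always at least $n/16$ times the number of expensive phases. By averaging, some problem in the family and some choice of $x_1,\ldots,x_h$ give expected volume at least $0.4h\cdot n/16=nh/40$.
\end{proof}

\subsection{Keeping the Coreset Ready}
Theorem~\ref{thm:main} postpones the accurate run of $\alg_S$ to the query. We now show that such runs cannot be avoided under assumptions a)--c) alone. The static algorithm in the proof is deliberately unhelpful, which these assumptions allow.

\begin{theorem}
\label{thm:lbquery}
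Let $n$ be even and sufficiently large, and let $2\le s<n/2$. There is a family of problems on $n$ points whose static algorithms have $\delta=0$, size bound $1$ for every accuracy at least $1/n$, and size bound $s$ for every smaller accuracy, such that the following holds.

Suppose that a black-box algorithm passes only $O(\log n)$-bit weights to $\alg_S$. Suppose also that, with probability at least $2/3$, it reports an $n^{-3}$-coreset of fewer than $n/2$ points after every one of $3n/2$ adaptively chosen updates. Then, on some problem and against some adversary, it makes $\Omega(n/\log n)$ calls on more than $s$ points in expectation.
\end{theorem}

Here $s_0=1$. Yet keeping the coreset ready takes $\Omega(1/\log n)$ runs on more than $s$ points per update, which matches the bound of \cite{HK20} up to logarithmic factors.

\begin{proof}
There is a single solution, and point $x\in\{1,\ldots,n\}$ has cost $1+b_x/n$, where $b\in\{0,1\}^n$ is uniformly random. For accuracy at least $1/n$, $\alg_S$ puts all the weight on its first input point. For smaller accuracy, it returns an input of at most $s$ points unchanged. On a larger input, it moves the weight of each point to the first input point with the same bit, which preserves the cost exactly. Only the answers to this last kind of call depend on $b$, and each has $O(\log n)$ bits. Call the sequence of these answers the \emph{transcript}.

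The adversary inserts all points with unit weights. Then, for $j=1,\ldots,n/2$, it deletes the smallest current point $x_j$ that is not in the reported coreset $C_j$. Fix the random bits of the algorithm. The transcript determines all the $C_j$ and $x_j$.

Suppose that all reported coresets are correct. Then the transcript and the bits of the $n/2$ undeleted points determine $b$, as follows. Process $j=n/2,\ldots,1$ in this order. When $C_j$ was reported, every current point other than $x_j$ had a bit that we already know. So we know the cost of $C_j$. It gives the cost of the input at that time up to $n^{-3}(n+1)<1/(2n)$, and this determines $b_{x_j}$.

Hence each transcript is consistent with success for at most $2^{n/2}$ strings $b$. For a small enough constant $\alpha>0$, there are at most $2^{n/4}$ transcripts with at most $\alpha n/\log n$ answers. The algorithm therefore succeeds with so short a transcript with probability at most $2^{-n/4}$. So its transcript is longer with probability at least $1/2$, and averaging over $b$ finishes the proof.
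\end{proof}

\end{document}
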